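\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\iC}{\widehat{\C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\fg}{\mathrm{fg}\text{-}}
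\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\vect}{\mathbf{vec}}
\newcommand{\svect}{\mathbf{svec}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}

\title[A converse to Vafa's theorem]{Finite braided categories from ind-exact algebras:\\ a converse to Vafa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal C$ be a finitely generated braided tensor category of moderate growth with enough projectives. We prove, in any characteristic, that $\mathcal C$ is finite over its M\"uger center if and only if its double braiding has finitely many eigenvalues. In particular, if $\mathcal C$ is ribbon and non-degenerate and the twist takes finitely many values on simple objects, then $\mathcal C$ is a finite modular tensor category. This is a non-semisimple converse to the theorem of Anderson--Moore, Vafa and Etingof. In characteristic zero, we deduce that the same condition holds exactly when extension by a transparent ind-exact algebra turns $\mathcal C$ into a finite braided tensor category. We give applications to simple current algebras and to logarithmic vertex operator algebras.
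\end{abstract}

\maketitle

\section{Introduction}

Many finite braided tensor categories are built from infinite ones by taking modules over a commutative algebra in the ind-completion. Small quantum groups come in this way from Lusztig's quantum groups, and the triplet categories come from Virasoro categories. Shimizu and Yadav \cite{SY} gave a general framework for this construction. For a simple current algebra indexed by a group $\Gamma$, they showed that the result is finite exactly when $\Gamma$ has finitely many orbits on the relevant simple objects.

This leaves open which categories can be made finite at all. There is one classical obstruction. By Anderson--Moore \cite{AM} and Vafa \cite{Va}, and by Etingof \cite{Et} in the non-semisimple case, the eigenvalues of the double braiding of a finite braided tensor category over $\mathbb C$ form a finite set of roots of unity. The goal of this paper is to show that, for finitely generated categories of moderate growth with enough projectives, there is no other obstruction.

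\subsection{Main results}
We work over an algebraically closed field $\kk$. A tensor category is \emph{Frobenius} if it has enough projectives. It has \emph{moderate growth} if the length of $V^{\ot n}$ grows at most exponentially for every object $V$. Let $\C$ be a braided tensor category with M\"uger center $\C'$. We say that
\begin{itemize}
\item $\C$ has \emph{finite monodromy spectrum} if the eigenvalues of all the double braidings $c_{Y,X}c_{X,Y}$ lie in one finite subset of $\kk$;
\item $\C$ is \emph{finite over $\C'$} if there is an object $G$ such that every object of $\C$ is a quotient of $G\ot E$ for some $E\in\C'$.
\end{itemize}

\begin{main}\label{thm:A}
Let $\C$ be a finitely generated braided Frobenius tensor category of moderate growth. The following are equivalent:
\begin{enumerate}
\item $\C$ has finite monodromy spectrum.
\item $\C$ is finite over $\C'$.
\end{enumerate}
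If $\C$ is ribbon, they are also equivalent to:
\begin{enumerate}
\item[\textup{(c)}] The twist takes finitely many values on simple objects.
\end{enumerate}
If these conditions hold and $\C'$ is finite, then $\C$ is finite.
\end{main}

In \cite{SY}, a ribbon tensor category with trivial M\"uger center is called modular, whether or not it is finite. Theorem~\ref{thm:A} shows that, in the class considered here, the twist alone decides whether a modular tensor category is finite. More generally, an infinite category in this class with finite monodromy spectrum must have a large M\"uger center. The M\"uger center then supplies the algebra that makes the category finite.

\begin{main}\label{thm:B}
Suppose that $\mathrm{char}(\kk)=0$, and let $\C$ be a finitely generated braided Frobenius tensor category. The following are equivalent:
\begin{enumerate}
\item $\C$ admits a braided tensor functor to a finite braided tensor category.
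\item $\C$ has moderate growth and finite monodromy spectrum.
\item There is a haploid, Artinian, ind-exact commutative algebra $A$ in the ind-completion of $\C'$ such that the category $\fg\iC_A=\fg\iC_A^{\loc}$ of finitely generated $A$-modules is a finite braided tensor category with M\"uger center $\vect$ or $\svect$.
\end{enumerate}
If these conditions hold, $\C$ is ribbon, and $\C'$ is Tannakian with trivial twist, then $A$ can be chosen so that $\fg\iC_A$ is a finite modular tensor category.
\end{main}

The equivalence of (a) and (b) is a braided counterpart, for Frobenius categories, of Deligne's theorem that symmetric tensor categories of moderate growth fiber over $\svect$ \cite{De}. The proof applies Deligne's theorem to $\C'$.

Both results rest on Theorem~\ref{thm:burnside}, which needs no projective objects. It is an analogue, for the double braiding, of Burnside's theorem that a finitely generated linear group of bounded exponent is finite.

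\subsection{VOA motivation and applications}
The twist on a module over a vertex operator algebra is $e^{2\pi iL(0)}$, so condition (c) of Theorem~\ref{thm:A} is a statement about conformal weights. McRae \cite{Mc} recently proved that, under mild assumptions, $C_1$-cofinite modules form a ribbon tensor category satisfying an exponential growth bound. Our results then say that a finitely generated Frobenius subcategory is finite over its M\"uger center precisely when its conformal weights are rational with bounded denominators (Corollary~\ref{cor:voa}). The passage from the Virasoro algebra at central charge $c_{1,p}$ to the triplet algebra is the model for this statement.

\subsection{Earlier work}
To our knowledge, the published finiteness results of this kind concern particular families and depend on an explicit description of the M\"uger center. For quantum groups at roots of unity, this description comes from Lusztig's quantum Frobenius; see Arkhipov--Gaitsgory \cite{AG} and Negron \cite{Ne}. For Virasoro categories, see \cite{GN,MY}, and for unrolled quantum groups, see \cite{CR,SY}. The removal of a Tannakian M\"uger center goes back to Brugui\`eres \cite{Bru} and M\"uger \cite{Mu}.

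Our argument borrows several ideas. Etingof and Penneys \cite{EP} introduced the use of a linear dependence among $n!$ braids, and Lemma~\ref{lem:identity} is a form of their argument. The plan of Section~\ref{sec:burnside} is modelled on the classical theorems of Burnside and Levitzki and on the use of polynomial identities in nil algebras. Lemma~\ref{lem:flat} is a Fitting ideal argument; as in \cite{Mc}, it replaces the splitting used in \cite{EP} by an epimorphism onto a simple unit. Related exactness results for simple algebras are in \cite{CSZ,CS}.

\subsection{Organization}
Section~\ref{sec:background} fixes notation and recalls the coend. Section~\ref{sec:burnside} proves the Burnside-type theorem. Section~\ref{sec:finite} deduces Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:examples} gives the applications and shows that no hypothesis of Theorem~\ref{thm:A} can be dropped.

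\section{Background}\label{sec:background}

\subsection{Tensor categories}
We follow the conventions of \cite{EGNO} and suppress associators. Tensor categories are locally finite and rigid with simple unit, and tensor functors are exact and faithful. We write $\ell(V)$ for the length of $V$, and $[V:S]$ for the multiplicity of a simple object $S$ in $V$. Since $\dim\End(V)\le \ell(V)^2$, moderate growth implies that for each $V$ we have
\begin{equation}\label{eq:growth}
\dim\End(V^{\ot N})<N!\qquad\text{for all large }N .
\end{equation}

A tensor category is \emph{finitely generated} if it has a \emph{generator}, that is, an object $X$ such that every object is a subquotient of a finite direct sum of tensor powers of $X$. We may assume that $\unit$ is a direct summand of $X$.

In a Frobenius tensor category, $P$ denotes the projective cover of $\unit$. Every object is a quotient of $P\ot S$, where $S$ is its maximal semisimple quotient. In any tensor category a projective object $R$ is injective, because it is a summand of the injective object $R\ot R^*\ot R$.

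\begin{lemma}\label{lem:length}
Let $\C$ be a braided Frobenius tensor category.
\begin{enumerate}
\item $\ell(W)\le\dim\Hom(P\ot W,W)$ for all $W\in\C$.
\item If $\C$ is finitely generated and of moderate growth, then for each $V\in\C$ the lengths $\ell(V\ot S)$, with $S$ simple, are bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The right-hand side is $[W\ot W^*:\unit]$, and each composition factor of $W$ contributes at least $1$ to it.

(b) Put $U=V^*\ot P\ot V$ and $\mu=[U\ot S:S]$. By (a), $\ell(V\ot S)\le\dim\Hom(U\ot S,S)\le\mu$. Let $X$ be a generator, and choose $K$ with $\ell((U\oplus X)^{\ot n})\le K^n$ for all $n$. The object $S$ is a subquotient of some $X^{\ot r}$. Hence $\mu^n\le[U^{\ot n}\ot S:S]\le K^{n+r}$ for all $n$, and $\mu\le K$.
\end{proof}

\subsection{The double braiding}
From now on $\C$ is a braided tensor category. We put $M_{Y,V}=c_{V,Y}c_{Y,V}$, and we say that $Y$ passes \emph{over} $V$ in the crossing $c_{Y,V}$. The braid group $\Br_n$ acts on $V^{\ot n}$, with $s_i$ braiding the factors $i$ and $i+1$. We regard $\Br_{n-1}$ as the subgroup generated by $s_1,\dots,s_{n-2}$. Products are compositions and are read from right to left.

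\begin{definition}
An object $X\in\C$ has \emph{algebraic monodromy} if there is a monic polynomial $\chi$ such that $\chi(M_{Y,X})=0$ for all $Y\in\C$.
\end{definition}

\begin{lemma}\label{lem:algebraic}
Let $\C$ be finitely generated, Frobenius and of moderate growth. If $\C$ has finite monodromy spectrum, then every object $X$ has algebraic monodromy.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the finite set of eigenvalues. By Lemma~\ref{lem:length}, there is $K$ with $\ell(P\ot S\ot X)\le K$ for all simple $S$. Then $\chi=\prod_{\lambda\in\Lambda}(t-\lambda)^K$ kills $M_{P\ot S,X}$. By naturality it kills $M_{Y,X}$ for every quotient $Y$ of a direct sum of objects $P\ot S$, that is, for every $Y$.
\end{proof}

\subsection{The coend and the center}
Let $\iC$ be the ind-completion of $\C$, and let $L=\int^{Y\in\C}Y^*\ot Y\in\iC$, with universal maps $i_Y:Y^*\ot Y\to L$.

By an \emph{operator} we mean a family $\tau_Y:Y\ot V\to Y\ot V'$ natural in $Y\in\C$, where $V,V'\in\C$ are fixed. An operator is \emph{constant} if it has the form $\id_Y\ot\varphi$. Operators correspond bijectively to morphisms $\tilde\tau:L\ot V\to V'$, by
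\[
\tilde\tau\,(i_Y\ot\id_V)=(\ev_Y\ot\id_{V'})(\id_{Y^*}\ot\tau_Y).
\]
The object $L$ is a Hopf algebra \cite{Ly,Ma}, with product and coproduct given by
\begin{equation}\label{eq:L}
m\,(i_Y\ot i_{Y'})=i_{Y\ot Y'}\,(c_{Y^*\ot Y,Y'^*}\ot\id_{Y'}),\qquad
\Delta\, i_Y=(i_Y\ot i_Y)(\id\ot\coev_Y\ot\id).
\end{equation}

The Drinfeld center $\Z(\C)$ is a braided tensor category. We regard $\C$ as a subcategory of it by $Y\mapsto(Y,c_{Y,-})$, and for $T\in\C$ we put $T^-=(T,c_{-,T}^{-1})$. For $S\in\Z(\C)$, the double braiding of $\Z(\C)$ defines an operator
\[
e^S_Y=M_{Y,S}:Y\ot S\to Y\ot S\qquad(Y\in\C).
\]
The hexagon axioms give
\begin{align}
e^S_{Y\ot Y'}&=(c_{Y,Y'}^{-1}\ot\id)(\id_{Y'}\ot e^S_Y)(c_{Y,Y'}\ot\id)\circ(\id_Y\ot e^S_{Y'}),\label{eq:hex1}\\
e^{S\ot S'}_Y&=(e^S_Y\ot\id_{S'})\circ(c_{Y,S}^{-1}\ot\id)(\id_S\ot e^{S'}_Y)(c_{Y,S}\ot\id).\label{eq:hex2}
\end{align}
These identities express the standard fact that $S\mapsto(S,\tilde e^S)$ is a monoidal equivalence from $\Z(\C)$ to the category of left $L$-modules in $\C$ \cite{Ma,BV}. The objects $T^-$ are the trivial modules.

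For $S\in\Z(\C)$, let $\Ann(S)$ be the kernel of the algebra map $L\to S\ot S^*$, and put $L_S=L/\Ann(S)\in\C$. We write $\langle S\rangle$ for the Serre subcategory of $\Z(\C)$ generated by all $S\ot T^-$ with $T\in\C$.

\begin{lemma}\label{lem:ann}
An object of $\Z(\C)$ is killed by $\Ann(S)$ if and only if it is a subquotient of some $S\ot T^-$. An object killed by a power of $\Ann(S)$ lies in $\langle S\rangle$.
\end{lemma}
\begin{proof}
Clearly $\Ann(S)$ kills $S\ot T^-$. Conversely, an $L_S$-module is a quotient of a free module $L_S\ot T^-$, and $L_S$ is a submodule of $S\ot(S^*)^-$. For the last claim, filter the object by the powers of $\Ann(S)$.
\end{proof}

\subsection{Algebras in the ind-completion}
Let $A\in\iC$ be a commutative algebra. An $A$-module is \emph{finitely generated} if it is a quotient of $V\ot A$ for some $V\in\C$. The algebra is \emph{haploid} if $\Hom(\unit,A)=\kk$. It is \emph{Artinian} if finitely generated modules have finite length, and \emph{ind-exact} if $\ot_A$ is exact in each variable on finitely generated modules.

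\begin{theorem}[{\cite[Theorem A]{SY}}]\label{thm:SY}
If $A$ is haploid, Artinian and ind-exact, then the category $\fg\iC_A^{\loc}$ of finitely generated local modules is a braided tensor category.
\end{theorem}

\section{A Burnside theorem for the double braiding}\label{sec:burnside}

In this section $\C$ is any braided tensor category of moderate growth. We prove the following result.

\begin{theorem}\label{thm:burnside}
Let $X\in\C$ have algebraic monodromy and contain $\unit$ as a direct summand. Then there is $n$ such that all tensor powers of $X$ lie in $\langle X^{\ot n}\rangle$.
\end{theorem}

Think of $e^X$ as the generic element of a matrix group, and filter functions on the group by degree. Algebraic monodromy makes the leading term of $e^X$ nilpotent. In Section~\ref{subsec:nil} we use a Laplace expansion to pass to an object $W$ for which the leading term of $e^W$ has square zero. In Section~\ref{subsec:square} we show that a tensor power of such a $W$ drops in the filtration. The tools for both steps come first.

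\subsection{A braid identity}

\begin{lemma}[cf.\ \cite{EP}]\label{lem:identity}
Let $W\ne0$ and $\dim\End(W^{\ot N})<N!$. Then there are elements $b_m$ in the linear span of $\Br_{m-1}s_{m-1}\Br_{m-1}$, for $2\le m\le N$, such that $b_2+\dots+b_N$ acts as the identity on $W^{\ot N}$.
\end{lemma}
\begin{proof}
For $1\le i\le m$ put $t_{m,i}=s_{m-1}s_{m-2}\cdots s_i$, so that $t_{m,m}=1$. The braid relations give $t_{m,j}s_l=s_{l-1}t_{m,j}$ for $j<l<m$. Hence, for $j<i\le m$,
\begin{equation}\label{eq:coset}
t_{m,j}t_{m,i}^{-1}=s_{i-1}^{-1}\cdots s_{m-2}^{-1}\,t_{m,j}\in\Br_{m-1}s_{m-1}\Br_{m-1}.
\end{equation}
The $N!$ braids $t_{2,i_2}t_{3,i_3}\cdots t_{N,i_N}$ satisfy a nontrivial linear relation on $W^{\ot N}$. Among those occurring in it, let $\beta$ have the lexicographically largest index $(i_N,\dots,i_2)$. Let $\beta'$ be another one, with index $(j_N,\dots,j_2)$, and let $m$ be maximal with $j_m\ne i_m$. Then $j_m<i_m$, so $\beta'\beta^{-1}\in\Br_{m-1}s_{m-1}\Br_{m-1}$ by \eqref{eq:coset}. Now multiply the relation by $\beta^{-1}$ on the right and rescale.
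\end{proof}

\subsection{Supports of operators}

\begin{definition}
An operator $\tau_Y:Y\ot V\to Y\ot V'$ is \emph{supported on} $S\in\Z(\C)$ if $\tilde\tau$ vanishes on $\Ann(S)\ot V$.
\end{definition}

Thus $e^S$ is supported on $S$, and constant operators are supported on $\unit$. If $\tau$ is supported on $S$, then so are $\tau\ot\id_T$ and the composites of $\tau$ with constant operators. A sum of operators supported on $S$ and on $S'$ is supported on $S\oplus S'$.

\begin{lemma}\label{lem:support}
Let $\tau$ and $\tau'$ be operators.
\begin{enumerate}
\item If $(\id\ot\iota)\,\tau\,(\id\ot\pi)$ is supported on $S$, where $\iota$ is monic and $\pi$ is epic, then so is $\tau$.
\item If $\tau$ is supported on $S$ and $\tau'$ on $S'$, then $\tau\tau'$ is supported on $S\ot S'$.
\item If $\tau$ is supported on $S$, then so is $Y\mapsto\tau_{Y\ot Y'}$ for each fixed $Y'\in\C$.
\end{enumerate}
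\end{lemma}
\begin{proof}
(a) This follows from the exactness of $\ot$.

(b) We have $\widetilde{\tau\tau'}=\tilde\tau(\id_L\ot\tilde\tau')(\Delta\ot\id)$. In the first variable, this factors through the composite $L\xrightarrow{\Delta}L\ot L\to L_S\ot L_{S'}$. The action of $L$ on $S\ot S'$ is given by the same composite, followed by the monomorphism
\[
L_S\ot L_{S'}\subset (S\ot S^*)\ot(S'\ot S'^*)\cong(S\ot S')\ot(S\ot S')^* .
\]
So the kernel of the composite is $\Ann(S\ot S')$.

(c) By \eqref{eq:L}, the new operator corresponds to $\tilde\tau\,(m(\id_L\ot i_{Y'})\ot\id)$ up to duality and a braiding. This vanishes on $\Ann(S)$, because $\Ann(S)$ is an ideal.
\end{proof}

We also need several variables. Let $\tau$ be an endomorphism of $Y_N\ot\cdots\ot Y_1\ot V$ that is natural in each $Y_m$. Put
\[
\kappa_m=c_{Y_N\ot\cdots\ot Y_{m+1},\,Y_m}\ot\id ,
\]
which moves $Y_m$ to the far left under the preceding factors. We say that $\tau$ is \emph{supported on $S$ in the variable $Y_m$} if, for all values of the other variables, $\kappa_m\tau\kappa_m^{-1}$ is an operator in $Y_m$ supported on $S$.

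\begin{lemma}\label{lem:several}
Let $V\in\C$. Suppose that $e^V_{Y_N\ot\cdots\ot Y_1}=\sum_m\tau_m$, where $\tau_m$ is supported on $S$ in the variable $Y_m$. Then $V\in\langle S\rangle$.
\end{lemma}
\begin{proof}
Put $Y=Y_N\ot\cdots\ot Y_1$. Iterating \eqref{eq:L}, the product $L^{\ot N}\to L$ is induced by the braid
\[
\mu:(Y_N^*\ot Y_N)\ot\cdots\ot(Y_1^*\ot Y_1)\to Y^*\ot Y
\]
that moves each $Y_l^*$ to the left under the pairs of larger index. For any $\tau$ as above, the morphisms $(\ev_Y\ot\id)(\id\ot\tau)(\mu\ot\id_V)$ induce a morphism $\hat\tau:L^{\ot N}\ot V\to V$. For $\tau=e^V_Y$ this is the iterated action of $L$.

Write $\tau_m=\kappa_m^{-1}\tau'\kappa_m$ and $Y_>=Y_N\ot\cdots\ot Y_{m+1}$. In the diagram for $\hat\tau_m$, slide the crossing $\kappa_m^{-1}$ along $\ev_{Y_>}$ and then along $\ev_{Y_m}$. It cancels the crossing of $Y_>^*$ with $Y_m^*$ in $\mu$. In the resulting diagram, the pair $Y_m^*\ot Y_m$ is moved as a single object by braidings and is then fed into $\tilde\tau'(i_{Y_m}\ot\id)$. Hence $\hat\tau_m$ vanishes when the corresponding factor $L$ is restricted to $\Ann(S)$.

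It follows that $\Ann(S)^N$ kills $V$, and Lemma~\ref{lem:ann} applies.
\end{proof}

\subsection{The square of the double braiding}\label{subsec:square}

\begin{proposition}\label{prop:square}
Let $0\ne W\in\C$ and $\dim\End(W^{\ot N})<N!$. If $(e^W)^2$ is supported on $S$, then
\[
W^{\ot N}\in\langle S\ot W^{\ot(N-2)}\rangle .
\]
\end{proposition}

Throughout this subsection we assume that $(e^W)^2$ is supported on $S$, and we abbreviate any operator $e^W\ot\id$ to $e$.

\begin{lemma}\label{lem:sandwich}
Let $\beta:W\ot V\to W\ot V'$ be a braid colored by objects of $\C$ whose first strand is colored by $W$ and ends in the first position. Then $e\,(\id_Y\ot\beta)\,e$ is supported on $S$.
\end{lemma}
\begin{proof}
For $Y'\in\C$ we have $e^W_{Y\ot Y'}=(\id\ot c_{W,Y'})\,e\,(\id\ot c_{Y',W})$. Squaring and applying Lemma~\ref{lem:support}(c), we see that $e\,(\id_Y\ot M_{W,Y'})\,e$ is supported on $S$. Since $e$ commutes with $\id_{Y\ot W}\ot\varphi$, the operator $e\,(\id_Y\ot b)\,e$ is supported on $S$ for every morphism of the form
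\begin{equation}\label{eq:b}
b=(\id_W\ot\psi)(M_{W,Y'}\ot\id_T)(\id_W\ot\varphi).
\end{equation}

Morphisms of this form are closed under composition. Indeed, by duality, any morphism $Y'\ot T'\to Y''\ot T''$ can be written as
\[
(\id_{Y''}\ot\rho)(c_{Y',Y''}\ot\id)(\id_{Y'}\ot\coev_{Y''}\ot\id_{T'})
\]
for some $\rho$. In a composite of two morphisms \eqref{eq:b}, the two outer factors of this expression commute past the double braidings. What remains is
\[
(M_{W,Y''}\ot\id)(\id_W\ot c_{Y',Y''})(M_{W,Y'}\ot\id)=(\id_W\ot c_{Y',Y''})\,M_{W,Y'\ot Y''}.
\]

Finally, braids that return the first strand to the first position are generated by $s_1^2,s_2,s_3,\dots$, and $M_{W,Y'}^{-1}$ is a polynomial in $M_{W,Y'}$. So $\beta$ is a linear combination of morphisms \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
We work on $Y_N\ot\cdots\ot Y_1\ot W_1\ot\cdots\ot W_N$, where each $W_i$ is a copy of $W$. For $1\le l\le N$ define two pure braids.
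\begin{itemize}
\item In $p_l$, the strand $Y_l$ passes over $Y_{l-1}\ot\cdots\ot Y_1$, double braids with $W_1\ot\cdots\ot W_{l-1}$, and returns the way it came.
\item In $q_l$, the strand $Y_l$ passes over $Y_{l-1}\ot\cdots\ot Y_1\ot W_1\ot\cdots\ot W_{l-1}$, double braids with $W_l\ot\cdots\ot W_N$, and returns the way it came.
\end{itemize}
By naturality, $q_l$ commutes with every endomorphism of the block that $Y_l$ passes over. In particular it commutes with $p_j$ for $j<l$. So \eqref{eq:hex1} and \eqref{eq:hex2} give
\[
e^{W^{\ot N}}_{Y_N\ot\cdots\ot Y_1}=(p_Nq_N)\cdots(p_1q_1)=(p_N\cdots p_1)(q_N\cdots q_1).
\]
Insert the identity of Lemma~\ref{lem:identity} between the last two factors:
\[
e^{W^{\ot N}}_{Y_N\ot\cdots\ot Y_1}=\sum_{m=2}^N\tau_m,\qquad \tau_m=(p_N\cdots p_1)\,b_m\,(q_N\cdots q_1).
\]
By Lemma~\ref{lem:several}, it suffices to show that $\tau_m$ is supported on $S\ot W^{\ot(N-2)}$ in the variable $Y_m$. By linearity we may replace $b_m$ by one braid $us_{m-1}v$ with $u,v\in\Br_{m-1}$.

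Conjugate every factor of $\tau_m$ by $\kappa_m$. In all factors other than $p_m$ and $q_m$, the strand $Y_m$ is the lower strand at each of its crossings. These factors therefore become constant operators given by braids.

The relations $s_1^{\pm1}s_2^2s_1^{\mp1}=s_2^{\mp1}s_1^2s_2^{\pm1}$ show that $p_m$ and $q_m$ become conjugates, by constant braids, of $e^{W^{\ot r}}\ot\id$ with $r=m-1$ and $r=N-m+1$ respectively. By \eqref{eq:hex2}, the operator $e^{W^{\ot r}}$ is a word in constant braids and $r$ letters $e$, one acting on each of the $r$ strands. It commutes with $\Br_r$, so the order in which the strands are visited can be chosen freely.

Consider the strand that starts as $W_m$. It takes part in $q_m$. The braid $us_{m-1}v$ moves it to one of the first $m-1$ positions, so it also takes part in $p_m$. Choose the word for $q_m$ to visit this strand last, and the word for $p_m$ to visit it first. Then $\kappa_m\tau_m\kappa_m^{-1}$ is a word in constant braids and $N$ letters $e$, and two consecutive letters $e$ act on the same strand. The subword from one of these letters to the other is supported on $S$ by Lemma~\ref{lem:sandwich}. Each of the other $N-2$ letters $e$ is supported on $W$. Lemma~\ref{lem:support}(b) completes the proof.
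\end{proof}

\sub\section{The leading term}\label{subsec:nil}
Let $X$ be as in Theorem~\ref{thm:burnside}, and put $\Z_n=\langle X^{\ot n}\rangle$. Then $\Z_{n-1}\subset\Z_n$ and $\Z_n\ot\Z_{n'}\subset\Z_{n+n'}$. For $n\ge1$ define
\[
\I_n=\{S\in\Z_n\mid S^{\ot j}\ot X^{\ot r}\in\Z_{jn+r-1}\text{ for some }j\ge1,\ r\ge0\}.
\]

\begin{lemma}\label{lem:I}
\begin{enumerate}
\item $\I_n$ is a Serre subcategory containing $\Z_{n-1}$, and $\I_n\ot\Z_{n'}\subset\I_{n+n'}$. In particular, $S\in\I_n$ implies $\langle S\rangle\subset\I_n$.
\item If $S\in\Z_n$ and $S^{\ot j}\ot X^{\ot r}\in\I_{jn+r}$, then $S\in\I_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only closure under extensions needs comment. Let $S$ be an extension of $S',S''\in\I_n$, and choose a pair $(j,r)$ that works for both. Since $\Z(\C)$ is braided, $S^{\ot2j}\ot X^{\ot r}$ is filtered by objects $S'^{\ot a}\ot S''^{\ot(2j-a)}\ot X^{\ot r}$. One of the two exponents is at least $j$, so each of these objects lies in $\Z_{2jn+r-1}$.
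\end{proof}

\begin{proposition}\label{prop:nil}
Suppose that $X\notin\I_1$. Then there are $m\ge1$ and a subobject $W\subset X^{\ot m}$ in $\C$ such that $W\notin\I_m$ and $(e^W)^2$ is supported on an object of $\I_{2m}$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:identity} to $X$, using \eqref{eq:growth}, and put
\[
a_i=1-b_2-\dots-b_i\in\End(X^{\ot i}).
\]
Then $\Img(a_1)=X\notin\I_1$, while $a_N=0$. So there is $d\ge1$ with
\begin{equation}\label{eq:d}
\Img(a_d)\notin\I_d,\qquad \Img(a_{d+1})\in\I_{d+1}.
\end{equation}
Let $k\ge1$ be the degree of a monic polynomial $\chi$ that kills all $M_{Y,X}$. Put $m=kd+1$ and $W=\Img(a_d)^{\ot k}\ot X$. By Lemma~\ref{lem:I}(b), $W\notin\I_m$.

\emph{Step 1: notation.} On $Y\ot X^{\ot m}$, let $\Br_m$ act on the copies of $X$, and put
\[
J_i=M_{Y\ot X^{\ot(i-1)},X}\ot\id\qquad(1\le i\le m).
\]
These operators commute with one another and satisfy $\chi(J_i)=0$ and $J_{i+1}=s_iJ_is_i$. Each $J_i$ commutes with $s_l$ for $l\ne i-1,i$, and $J_iJ_{i+1}$ commutes with $s_i$.

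A \emph{word of degree $r$} is a product of braids from $\Br_m$ and $r$ letters $J_i$. Each $J_i$ is supported on $X$, so a word of degree $r$ is supported on $X^{\ot r}$. The product $K=J_1\cdots J_m$ commutes with all words. It equals $e^{X^{\ot m}}$ times the full twist of $\Br_m$.

Divide the first $kd$ copies of $X$ into $k$ consecutive blocks of size $d$. Let $K_r$ be the product of the $J_i$ in the $r$-th block, and let $\alpha_r$ be $a_d$ acting on that block. Put $F_r=K_r\alpha_r$ and $J=J_m$. The operators $K_r$, $\alpha_{r'}$ and $J$ commute pairwise. Let $a$ denote $a_{d+1}$ acting on the last $d+1$ copies of $X$. Call an operator \emph{negligible of degree $r$} if it is a linear combination of products $y\,a\,y'$, where $y,y'$ are words of total degree $r$.

\emph{Step 2: each $F_r$ is divisible by $J$ modulo negligible operators.} We have $\alpha_k=a+b$, where $b$ is a linear combination of braids $us_{m-1}v$ with $u,v$ acting on the $k$-th block. For such a braid,
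\[
K_k\,us_{m-1}v=u\,(K_kJ_{m-1}^{-1})\,J_{m-1}s_{m-1}v=u\,(K_kJ_{m-1}^{-1})\,s_{m-1}^{-1}v\,J ,
\]
and $K_kJ_{m-1}^{-1}$ is a word of degree $d-1$. This proves the case $r=k$ of the formula
\begin{equation}\label{eq:F}
F_r=h_rJ+\varepsilon_r ,
\end{equation}
where $h_r$ is a linear combination of words of degree $d-1$, and $\varepsilon_r$ is negligible of degree $d$.

For $r<k$, let $\gamma=c_{X^{\ot d},X^{\ot d}}$ act on the blocks $r$ and $r+1$. Then $K_{r+1}=\gamma K_r\gamma$ and $\gamma\alpha_{r+1}=\alpha_r\gamma$, so $F_{r+1}=\gamma F_r\gamma$. Since $\gamma$ commutes with $J$, formula \eqref{eq:F} follows for all $r$ by descending induction.

\emph{Step 3: conclusion.} Since $J$ commutes with every $F_r$, repeated use of \eqref{eq:F} gives
\[
F_1\cdots F_k=h_1\cdots h_k\,J^k+\varepsilon ,
\]
with $\varepsilon$ negligible of degree $kd$. Multiplying by $KJ$, we get
\begin{equation}\label{eq:K2}
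K^2\alpha_1\cdots\alpha_k=K\,h_1\cdots h_k\,J^{k+1}+K\varepsilon J .
\end{equation}
As $\chi(J)=0$, the first term on the right is a linear combination of words of degree at most $m+k(d-1)+k=2m-1$. It is therefore supported on $X^{\ot(2m-1)}\in\I_{2m}$.

The second term is a linear combination of products $y\,(Ka)\,y'$, where $y,y'$ are words of total degree $m$. By naturality of $e$, the operator $Ka$ is obtained from $e^{\Img(a)}$ by composing with constant operators. Moreover $\Img(a)\in\I_m$ by \eqref{eq:d}. So the second term is supported on $\Img(a)\ot X^{\ot m}\in\I_{2m}$.

Finally, factor $\alpha_1\cdots\alpha_k=\iota\pi$ through its image $W$. Up to an invertible constant operator, the left side of \eqref{eq:K2} is $(\id\ot\iota)(e^W)^2(\id\ot\pi)$. The claim follows from Lemma~\ref{lem:support}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:burnside}]
Suppose that $X\notin\I_1$. Proposition~\ref{prop:nil} gives $W\notin\I_m$ such that $(e^W)^2$ is supported on some $S\in\I_{2m}$. For large $N$, Proposition~\ref{prop:square} and Lemma~\ref{lem:I}(a) give
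\[
W^{\ot N}\in\langle S\ot W^{\ot(N-2)}\rangle\subset\I_{Nm}.
\]
Then $W\in\I_m$ by Lemma~\ref{lem:I}(b), a contradiction.

Hence $X\in\I_1$, which means that $X^{\ot(n+1)}\in\Z_n$ for some $n$. Tensoring repeatedly with $X$ shows that $\Z_r=\Z_n$ for all $r\ge n$.
\end{proof}

\section{Finite categories from ind-exact algebras}\label{sec:finite}

In this section $\C$ is a finitely generated braided Frobenius tensor category. Theorem~\ref{thm:burnside} is a statement inside $\Z(\C)$. We first use projective objects to turn it into a statement inside $\C$, and we then remove the M\"uger center.

\subsection{Finiteness over the M\"uger center}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a)$\Rightarrow$(b): Let $X$ be a generator containing $\unit$ as a direct summand. By Lemma~\ref{lem:algebraic} and Theorem~\ref{thm:burnside}, there is $n$ with $\C\subset\langle X^{\ot n}\rangle$. A simple object of $\C$ is simple in $\Z(\C)$, so it is a subquotient of some $X^{\ot n}\ot T^-$. Put $G=P\ot X^{\ot n}$. Every object of $\C$ is a quotient of $P\ot S$ with $S$ semisimple, so it is a subquotient of some $G\ot T^-$.

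Let $\mathcal T\subset\Z(\C)$ consist of the subquotients of objects $Y\ot T^-$ with $Y,T\in\C$. It is a tensor subcategory. By the previous paragraph and Lemma~\ref{lem:ann}, it is also the category of $L_G$-modules in $\C$. Hence the free module $R=L_G\ot P^-$ is projective in $\mathcal T$, and every object of $\mathcal T$ is a quotient of some $R\ot T^-$.

Since $\mathcal T$ is a tensor category, $R$ is also injective in $\mathcal T$. So the embedding $R\subset G\ot(G^*\ot P)^-$ splits. It follows that every object of $\mathcal T$ is a \emph{quotient} of some $G\ot T^-$.

Now let $W\in\C$, and choose an epimorphism $G\ot T^-\to W$ in $\Z(\C)$. Let $E$ be the image of the adjoint morphism $T^-\to{}^*G\ot W$. The half-braiding of $E$ equals $c_{E,-}$, because $E\subset{}^*G\ot W$. It also equals $c_{-,E}^{-1}$, because $E$ is a quotient of $T^-$. Thus $E\in\C'$, and $G\ot E\to W$ is an epimorphism.

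(b)$\Rightarrow$(a): For $E,E'\in\C'$, the double braiding of $G\ot E$ and $G\ot E'$ is conjugate to $M_{G,G}\ot\id$. So every eigenvalue of a double braiding is an eigenvalue of $M_{G,G}$.

Suppose that $\C$ is ribbon. On $\C'$ the twist is a monoidal automorphism with $\theta^2=\id$. So under (b), every value of $\theta$ on a simple object is an eigenvalue of $\theta_G$ up to sign, which gives (c). Conversely, the eigenvalues of any double braiding occur on pairs of simple objects $S,S'$. There they have the form $\theta_{S''}\theta_S^{-1}\theta_{S'}^{-1}$ with $S''$ simple. So (c) implies (a).

Finally, under (b) every simple object of $\C$ is a composition factor of $G\ot E$ for some simple $E\in\C'$. If $\C'$ is finite, then $\C$ has finitely many simple objects. As $\C$ has enough projectives, it is finite.
\end{proof}

\subsection{Removing the M\"uger center}
Suppose that $\mathrm{char}(\kk)=0$ and that $\C$ has moderate growth. Put $\E=\C'$. By Deligne's theorem \cite{De} (see also \cite{Co} when $\E$ is not assumed finitely generated), $\E$ is the representation category of an affine supergroup scheme with a parity element. Let $\omega:\E\to\V$ be the fiber functor, where $\V=\vect$ if $\E$ is Tannakian and $\V=\svect$ otherwise.

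Let $A\in\widehat\E$ be the image of $\kk$ under the right adjoint of $\omega$. It is a haploid commutative algebra. The fundamental theorem of Hopf modules gives a symmetric monoidal equivalence
\begin{equation}\label{eq:hopf}
\widehat\E_A\simeq\widehat\V,\qquad E\ot A\mapsto\omega(E).
\end{equation}
Since $A$ is transparent, every $A$-module in $\iC$ is local, and $\iC_A$ is braided. Its unit $A$ is simple by \eqref{eq:hopf}, because $\widehat\E$ is closed under subobjects in $\iC$.

\begin{lemma}\label{lem:flat}
Let $f:V\to X$ be a morphism between free modules in $\fg\iC_A$. Then its cokernel $Q$ is flat.
\end{lemma}
\begin{proof}
In this proof $\ot$ means $\ot_A$. The free modules $V$ and $X$ are rigid, hence flat, and we may assume $f\ne0$. The identity of Lemma~\ref{lem:identity} passes from $\C$ to free modules. Put $a_i=1-b_2-\dots-b_i\in\End(X^{\ot i})$, and let $n\ge2$ be minimal with $a_nf^{\ot n}=0$. Then $g=a_{n-1}f^{\ot(n-1)}$ is non-zero, and $g\ot f=b_nf^{\ot n}$.

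Put $T=(X^{\ot(n-1)})^*\ot V^{\ot(n-1)}$ and $t=\ev\,(\id\ot g):T\to A$. The morphism $t$ is non-zero, so it is epic. For $u,v\in\Br_{n-1}$, naturality of the braiding gives
\[
us_{n-1}v\,f^{\ot n}=\bigl(u(f^{\ot(n-2)}\ot\id_X)\ot f\bigr)(\id\ot c_{V,X})(v\ot f).
\]
Evaluating the first $n-1$ outputs, we find $h:T\ot X\to V$ with $t\ot f=f\,h\,(\id_T\ot f)$. Hence $t\ot\id_X-fh$ induces a morphism $\pi:T\ot Q\to X$, whose composite with $X\to Q$ is $t\ot\id_Q$.

Let $U'\to U$ be a monomorphism, and let $Z$ be the kernel of $Q\ot U'\to Q\ot U$. Since $X$ is flat, $\pi\ot\id_{U'}$ vanishes on the image of $T\ot Z$. Therefore so does $t\ot\id_{Q\ot U'}$. As $t\ot\id_Z$ is epic, $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(c)$\Rightarrow$(a): Take the functor $-\ot A$.

(a)$\Rightarrow$(b): A finite braided tensor category has moderate growth. It has finite monodromy spectrum, because all eigenvalues occur on pairs of simple objects. Both properties pull back along an exact faithful braided functor.

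(b)$\Rightarrow$(c): Take $A$ as above, and $G$ as in Theorem~\ref{thm:A}(b). Choose $E_0\in\E$ such that $\omega(E_0)$ contains every simple object of $\V$, and put $G_0=P\ot G\ot E_0$.

The free module $G_0\ot A$ is a compact projective object of $\iC_A$. It is a generator: each free module $W\ot A$ is a quotient of some $P\ot G\ot E\ot A$, and this is a summand of a finite direct sum of copies of $G_0\ot A$ by \eqref{eq:hopf}. The endomorphism space of $G_0\ot A$ is
\[
\Hom(G_0^*\ot G_0,A)\cong\Hom_{\V}(\omega(E_1),\kk),
\]
where $E_1$ is the largest quotient of $G_0^*\ot G_0$ lying in $\E$. This space is finite-dimensional. So $\iC_A$ is the category of modules over a finite-dimensional algebra, and $\fg\iC_A$ consists of the finite-dimensional ones.

In particular $A$ is Artinian, and finitely generated modules are finitely presented. By Lemma~\ref{lem:flat}, $A$ is ind-exact. By Theorem~\ref{thm:SY}, $\fg\iC_A$ is a braided tensor category, and we have just seen that it is finite. A module centralizes all free modules if and only if its underlying object lies in $\widehat\E$. So the M\"uger center of $\fg\iC_A$ is $\V$, by \eqref{eq:hopf}.

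For the last claim, we have $\V=\vect$ and $\theta_A=\id_A$, so $\theta$ defines a twist on $\fg\iC_A$. The equation $\theta_{M^*}=(\theta_M)^*$ holds for free modules, and it passes to their quotients by naturality.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Simple current algebras}
Suppose that $\mathrm{char}(\kk)=0$. Let $\C$ be a braided Frobenius tensor category of moderate growth, and let $\{E_g\}_{g\in\Gamma}$ be a group of invertible objects with $c_{E_g,E_g}=\id$. Let $A=\bigoplus_gE_g$ be the commutative simple current algebra, and let $\C_\Gamma$ be the centralizer of the $E_g$. By \cite[Theorem C(d)]{SY}, the category $\fg\iC_A^{\loc}$ is finite if and only if $\Irr(\C_\Gamma)/\Gamma$ is finite. The next result avoids counting orbits. Its hypothesis on the M\"uger center follows from the one used for non-degeneracy in \cite[Theorem C(e)]{SY}.

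\begin{corollary}
Suppose that $\C_\Gamma$ is finitely generated and that the simple objects of its M\"uger center are the $E_g$. Then $\fg\iC_A^{\loc}$ is finite if and only if $\C_\Gamma$ has finite monodromy spectrum.
\end{corollary}
\begin{proof}
The category $\C_\Gamma$ is Frobenius, since the largest quotient of $P$ lying in it is non-zero and projective there. If its monodromy spectrum is finite, then by Theorem~\ref{thm:A} each of its simple objects is a composition factor of some $G\ot E_g$. So there are finitely many orbits. Conversely, the eigenvalues of the double braiding of two simple objects of $\C_\Gamma$ depend only on their orbits.
\end{proof}

\subsection{Vertex operator algebras}
Let $V$ be a simple self-contragredient vertex operator algebra. Assume that its category $\C^1_V$ of $C_1$-cofinite grading-restricted generalized modules is closed under contragredients. McRae \cite[Section 4]{Mc} proved that $\C^1_V$ is a ribbon tensor category, and that $\dim\End(W^{\boxtimes n})$ grows at most exponentially for each $W\in\C^1_V$.

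\begin{corollary}\label{cor:voa}
Let $\C\subset\C^1_V$ be a finitely generated tensor subcategory that has a non-zero projective object. The following are equivalent:
\begin{enumerate}
\item The conformal weights of all modules in $\C$ lie in $\frac1N\mathbb Z$ for some $N$.
\item $\C$ is finite over its M\"uger center.
\item $\C$ admits a braided tensor functor to a finite braided tensor category.
\end{enumerate}
If these conditions hold and $\C'$ is Tannakian with integer conformal weights, then the finitely generated modules over the regular algebra of $\C'$ form a finite modular tensor category.
\end{corollary}
\begin{proof}
The category $\C$ is Frobenius, since $R\ot R^*$ is projective and surjects onto $\unit$ for any non-zero projective $R$. By Lemma~\ref{lem:length}(a),
\[
\ell(W^{\boxtimes n})\le\dim\End\bigl((\unit\oplus P\oplus W)^{\boxtimes(n+1)}\bigr),
\]
so $\C$ has moderate growth. As $\theta=e^{2\pi iL(0)}$, Theorems~\ref{thm:A} and~\ref{thm:B} give (a)$\Rightarrow$(b)$\Leftrightarrow$(c) and the last claim.

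Assume (b) and (c). Then $\theta$ takes finitely many values on simple objects. Its square is the Casimir element, which is determined by the braiding, and some power of the Casimir element of a finite braided tensor category is unipotent \cite{Et}. So these values are roots of unity, and (a) follows.
\end{proof}

\subsection{The hypotheses cannot be dropped}
Let $\zeta$ be a primitive cube root of unity. Each of the following categories, over a field of characteristic zero, fails to be finite over its M\"uger center. Each satisfies all but one of the four conditions: finite monodromy spectrum, finite generation, enough projectives, and moderate growth.

\begin{example}[Monodromy spectrum]
Take $\mathbb Z$-graded vector spaces with braiding $q^{xy}$ in degrees $x,y$, where $q$ is not a root of unity. The M\"uger center is trivial.
\end{example}

\begin{example}[Finite generation]
Take vector spaces graded by $\bigoplus_{\mathbb N}\mathbb Z/3$, with braiding $\zeta^{x\cdot y}$. The M\"uger center is again trivial.
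\end{example}

\begin{example}[Projectives]
Take vector spaces with a nilpotent operator $x$, with braiding given by $\exp(x\ot x)$ followed by the flip. This category is generated by the Jordan block of size two, and all its double braidings are unipotent. Its M\"uger center is trivial, but it is not finite.
\end{example}

\begin{example}[Moderate growth]
Let $\C_n$ be the category of $S_n$-equivariant $(\mathbb Z/3)^n$-graded vector spaces, with braiding $\zeta^{x\cdot y}$. Let $X_n$ be the permutation object with one basis vector in each of the degrees $0,\pm e_1,\dots,\pm e_n$. For fixed $j$, the algebras $\End(X_n^{\ot j})$ are semisimple of bounded dimension. So $X=(X_n)$ generates a semisimple braided tensor category inside an ultraproduct of the $\C_n$, and its double braiding has order $3$.

Transparent objects are concentrated in degree $0$. For fixed $G$, the degrees occurring in the objects $G\ot E$ therefore have a bounded number of non-zero coordinates. But $X^{\ot j}$ involves degrees with $j$ non-zero coordinates.
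\end{example}

Our argument does not settle the following two questions.

\begin{question}
In Theorem~\ref{thm:B}, is it enough to assume that every eigenvalue of the double braiding is a root of unity, with no bound on the order?
\end{question}

\begin{question}
Can moderate growth be dropped from Theorem~\ref{thm:A} when $\C'$ is trivial?
\end{question}

\end{document}
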